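\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lo}{\mathfrak{l}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\gl}{\lambda}
\newcommand{\pl}{{\rm pl}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cR}{{\cal R}}
\newcommand{\Tor}{{\rm Tor}}

\begin{document}

\begin{center}
{\large\bf PSEUDOLOCAL EXACTNESS OF CURRENTS IN $AdS_d$}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which conserved currents bilinear in free matter fields in
$AdS_d$, $d\ge3$, are exact in the class of formal series in higher
derivatives. The only obstruction comes from finite-dimensional spaces of
solutions invariant under the isometries. For matter of any spin these are
absent outside a discrete set of masses. Every current is then exact, and
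can be removed from the Fronsdal equations by a field redefinition of the
same class. For a scalar field the potentials are found in closed form. At
the exceptional scalar masses, $\Delta=d-1+\ell$, the current of spin $s$ is
exact if and only if $s\ge\ell+2$. Exactness also holds for massive fields
in flat space.
\end{abstract}

\section{Introduction}\label{intro}

Higher spin (HS) gauge fields interact in anti-de Sitter (AdS) space through
vertices in which higher derivatives are accompanied by powers of the AdS
radius $\gl^{-1}$ \cite{FV}. Nonlinear HS equations produce infinite series
of such terms \cite{PV0,KLST,BKST}. Formal series in the on-shell derivatives
of the fields are called pseudolocal. To interpret these equations one has to
know which interactions can be changed by pseudolocal field redefinitions.

The question arises already in the lowest order. A conserved current built
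from free matter fields $C$ is dual to a $(d-1)$-form $J$ with $DJ=0$, where
$D$ is the flat AdS covariant differential. One asks whether
\be\label{JDU}
J(C^2)=DU(C^2)
\ee
for some pseudolocal $U$. For $d=3$ this means that the source in the
Chern--Simons equation $DW=J$ can be absorbed into $W$. For $d>3$ the gauge
fields obey second order equations $\cG\Phi=J$, and absorbing the source is a
separate problem,
\be\label{JGP}
J(C^2)=\cG\,\Psi(C^2)\,.
\ee

Prokushkin and Vasiliev \cite{PV1,PV2} solved (\ref{JDU}) for the currents of
all spins built from a massless (conformally coupled) scalar and a massless
spinor in $AdS_3$. They conjectured an analogous phenomenon in every dimension
and suggested a connection with holography. The $AdS_3$ analysis was continued
in \cite{KLST}. For the massless fields of the $AdS_4$ HS theory, Taronna
\cite{Tar} solved (\ref{JGP}) for the canonical currents, building on
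\cite{BKST,ST}. These solutions use two-component spinors. Forms covariant
under the full HS algebra in three and four dimensions were classified in
\cite{SS}, and a criterion for physically admissible redefinitions in any
dimension was proposed in \cite{ST}. It is also known that the deformation
problem is unobstructed if locality is dropped altogether \cite{BH}. That
argument does not give pseudolocal expressions, and we shall see that they do
not always exist.

In this paper we settle the problem for all $d\ge3$ and for matter of any spin
and mass. Call a solution of the free equations {\it finite} if the isometry
algebra generates from it a finite-dimensional space. Call a field
{\it regular} if it has no nonzero finite solutions. We prove the following.

\begin{itemize}
\item[(A)] {\it A closed pseudolocal $(d-1)$-form, multilinear in matter
fields, is exact if at least two of its arguments are regular.}
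\item[(B)] {\it For $\gl\neq0$ and arbitrary matter fields, a closed bilinear
$(d-1)$-form is exact if and only if it becomes exact whenever one of its
arguments is restricted to finite solutions.}
\item[(C)] {\it Under the hypothesis of {\rm (A)}, equation (\ref{JGP}) has a
pseudolocal solution for every conserved source of the Maxwell or Fronsdal
equations, and for every source of the Klein--Gordon or Dirac equation.}
\item[(D)] {\it Let $\gl\ne0$ and let two scalars obey $\Box\phi=\mu\phi$.
Their currents of all spins are exact unless $\mu=\gl^2\ell(\ell+d-1)$ with
$\ell=0,1,\dots$ At this value the current of spin $s$ is exact if and only if
$s\ge\ell+2$.}
\end{itemize}

Thus the conjecture of \cite{PV1} holds for the fields considered there and
for generic fields of any spin. It does not extend to all masses: the
electric current of a minimally coupled massless scalar is not exact in any
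dimension $d\ge3$. To our knowledge neither the general statements nor the
exceptions have appeared before. The tools are standard relative Lie algebra
cohomology \cite{BW} and commutative algebra \cite{Eis}.

Sect.~\ref{matter} describes the unfolded matter equations and their finite
solutions. Sect.~\ref{symb} develops a calculus of leading symbols for
products of fields. In sect.~\ref{complex} we apply it to the complex of
currents and prove (A), (B) and (C). Sect.~\ref{scalar} treats scalar fields
explicitly, proves (D) and discusses the flat limit.

\section{Higher Spin and Matter Fields in $AdS_d$}\label{matter}

We take $d\ge3$, work over $\CC$, and normalize the curvature by
$[\nabla_a,\nabla_b]V_c=-\gl^2(\eta_{ac}V_b-\eta_{bc}V_a)$. The value $\gl=0$
is allowed unless excluded. The isometry algebra $\g$ is spanned by the
Lorentz algebra $\lo$ and the transvections $P_a$, with $[P_a,P_b]\in\lo$.
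By a {\it module} we mean a $\g$-module that is a direct sum of
finite-dimensional $\lo$-modules. On forms with values in a module,
\be
D=D^L+h^aP_a\,,\qquad D^2=0\,,
\ee
where $D^L$ is the Lorentz covariant differential and $h^a$ is the vielbein.

A gauge field of integer spin $s$ is a 1-form in the module $F_s$ whose Young
diagram has two rows of length $s-1$. We let currents take values in an
arbitrary finite-dimensional module $F$, which also covers half integer spins
and mixed symmetry. Contraction with a covariantly constant section of $F^*$
turns a $D$-closed form into an ordinary closed form.

A free matter field in unfolded form is a 0-form $C$ obeying
\be\label{DC}
DC=0\,.
\ee
Its components are labelled by a module $M$ that contains each Lorentz type
finitely many times. Let $N$ be the Lorentz-finite dual of $M$. It is spanned
by the components of $C$, that is, by the on-shell derivatives of the field,
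and by (\ref{DC}) $P_a$ acts on $N$ as $\nabla_a$. Gauge fields can serve as
matter through their field strengths. Both $M$ and $N$ are discussed in
\cite{IS,BIS}.

The finite solutions form the sum $E\subset M$ of all finite-dimensional
submodules. We call any module {\it regular} if it has no nonzero
finite-dimensional submodule.

For $\gl\neq0$, regularity can be tested with the Casimir operator
$\Omega=P^aP_a+\gl^2C_2(\lo)$. On a finite-dimensional irreducible module of
highest weight $(l_1,l_2,\dots)$,
\be\label{cas}
\Omega=\gl^2\sum_i l_i(l_i+d+1-2i)\,.
\ee
For a field of definite spin and mass, $\Omega$ is a constant fixed by the
mass. Such a field is therefore regular outside a discrete set of masses, and
$E$ is always finite-dimensional. Finite solutions are known as shift
symmetries \cite{BHJR,BoH}. Three examples will be useful.

For the Dirac equation $\gamma^a\nabla_a\psi=m\psi$ one has
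$\Omega=m^2-\gl^2d(d-1)/8$. An irreducible module of finite solutions must
contain a Lorentz spinor, so its weight is
$(\ell+\frac12,\frac12,\dots,\pm\frac12)$. Comparison with (\ref{cas}) gives
$m^2=\gl^2(\ell+d/2)^2$. At all other masses, including $m=0$, the field is
regular.

The Weyl tensor of a massless field of integer spin $s\ge1$ in $d\ge4$ and
its derivatives have Lorentz types $(k,s)$, $k\ge s$, and
$\Omega=2\gl^2(s-1)(s+d-3)$ \cite{IS,BIS}. A finite-dimensional irreducible
module containing such a type has $l_1,l_2\ge s$, hence
$\Omega/\gl^2\ge2s(s+d-2)$. These fields are therefore regular.

Finally, let $\Box\phi=\mu\phi$. The module $N$ is spanned by the traceless
symmetrized derivatives $C_{a(k)}$ of $\phi$, $k\ge0$. Indices denoted by one
letter are symmetrized with weight one. Lorentz covariance and parity give
(cf.\ \cite{ShV,Hin})
\begin{align}
\nabla_bC_{a(k)}&=C_{ba(k)}+\gamma_k\Big(\eta_{ba}C_{a(k-1)}
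-\frac{k-1}{2k+d-4}\,\eta_{aa}C_{ba(k-2)}\Big)\,,\label{chain}\\
\nabla^bC_{ba(k)}&=\rho_k\,C_{a(k)}\,,\qquad
\rho_k=\frac{(k+d-2)(2k+d)}{(k+1)(2k+d-2)}\,\gamma_{k+1}\,,\label{div}
\end{align}
where the second line is the trace of the first. Applying $\nabla^b$ to
(\ref{chain}) and using $\Omega=\mu$ we get
$\rho_k+\gamma_k=\mu-\gl^2k(k+d-2)$. With $\gamma_0=0$ this recursion has the
solution
\be\label{gam}
\gamma_{k+1}=\frac{(k+1)(\mu-\mu_k)}{2k+d}\,,\qquad
\rho_k=\frac{(k+d-2)(\mu-\mu_k)}{2k+d-2}\,,
\ee
where $\mu_k=\gl^2k(k+d-1)$.

If $\mu\neq\mu_k$ for all $k$, then $N$ and $M$ are irreducible and the field
is regular. In this case $M$ is generated by a Lorentz scalar with
$\Omega=\mu$. So it is a quotient of $N$, and $M\cong N$. If $\gl\ne0$ and
$\mu=\mu_\ell$, then $\gamma_{\ell+1}$ is the only vanishing coefficient, and
\be\label{Escal}
E=\{\,\phi:\ C_{a(k)}=0\ \hbox{ for }k>\ell\,\}\,.
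\ee
These solutions are the harmonic polynomials of degree $\ell$ in the ambient
space. The lower components $C_{a(k)}$, $k\le\ell$, are arbitrary at a given
point.

\section{Leading Symbols}\label{symb}

We begin with two remarks on regular modules. First, {\it if $B$ is regular,
so is $B\otimes Z$ for any module $Z$.} Indeed, contracting a
finite-dimensional submodule of $B\otimes Z$ with all linear functionals on
$Z$ gives a finite-dimensional submodule of $B$.

Second, {\it $M/E$ is regular.} A finite-dimensional submodule of $M/E$ is the
image of a finitely generated $M'\subset M$. Since $U(\g)$ is Noetherian,
$M'\cap E$ is finitely generated, and therefore finite-dimensional. Hence $M'$
is finite-dimensional and lies in $E$.

Now let $B$ be a finitely generated regular module. We use increasing
filtrations of $B$ by finite-dimensional Lorentz invariant subspaces $B_m$,
with $P_aB_m\subset B_{m+1}$, $\bigcup_m B_m=B$ and $B_m=0$ for $m\ll0$. The
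operators $P_a$ induce commuting operators $p_a$ on
$\bar B=\bigoplus_mB_m/B_{m-1}$, which becomes a module over $S=\CC[p_a]$.
{\it The filtration can be chosen so that $\bar B$ is finitely generated and
no nonzero element of $\bar B$ is annihilated by all $p_a$.} This is a simple
version of the construction of pure filtrations \cite{Bj}.

To see it, start from a finite-dimensional Lorentz invariant generating space
$B_0$ and put $B_{m+1}=B_m+\sum_aP_aB_m$. Then $\bar B$ is finitely generated.
The elements annihilated by all $p_a$ form a finite-dimensional space, which
lies in degrees $\le m_0$ for some $m_0\ge0$. Keep $B_m$ for $m\ge m_0$, and
redefine the lower terms recursively by
\be
B_m=\{\,b\in B_{m+1}:\ P_ab\in B_{m+1}\ \hbox{for all }a\,\}\,,\qquad m<m_0\,.
\ee
Now no nonzero element of any degree is annihilated by all $p_a$. As $m$
decreases the spaces $B_m$ stabilize at a finite-dimensional submodule, which
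is zero by regularity. Only a finite-dimensional part of $\bar B$ has changed,
so $\bar B$ remains finitely generated.

The associated primes of $\bar B$ are homogeneous and finite in number. They
are therefore preserved by the connected complex Lorentz group. For $d\ge3$
the only invariant irreducible cones in $\CC^d$ are the origin, the null cone
and the whole space, and the origin has just been excluded. Every zero divisor
lies in an associated prime. Consequently,
\be\label{inj}
\hbox{\it a polynomial not divisible by $p^2$ acts injectively on $\bar B$.}
\ee

Let $A$ and $B$ be two finitely generated regular modules, filtered in this
way. The graded space of $A\otimes B$ is $Y=\bar A\otimes\bar B$, and $P_a$
induces on it the total momentum $q_a=p_a+p'_a$. We use complex orthonormal
coordinates. Three properties of $Y$ will be needed.

\medskip\noindent
(i) {\it The operators $q^2=q^aq_a$ and $q_1$ are injective on $Y$.}

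Put $S_0=S/(p^2)$, which is a domain, and consider the chain of submodules
$\ker(p^2)^j\subset\bar B$. By (\ref{inj}), the quotient of $\bar B$ by their
union is torsion-free over $S$. Each successive quotient embeds into
$\ker p^2$, which is torsion-free over $S_0$. A finitely generated
torsion-free module over a domain embeds into a free one. The same applies to
$\bar A$. Hence $Y$ has a finite chain of submodules whose quotients embed
into free modules over the domains $S\otimes S$, $S\otimes S_0$,
$S_0\otimes S$ or $S_0\otimes S_0$. Both $q^2$ and $q_1$ are nonzero in each
of these domains, which proves (i).

\medskip\noindent
(ii) {\it If $c_a\in Y$ obey $q_ac_b=q_bc_a$, then $c_a=q_av$ for a unique
$v\in Y$.}

Let $O=\CC[x,y]$ act on $\bar A$ by $(p_1,p_2)$ and on $\bar B$ by
$(-p'_1,-p'_2)$. Since $d\ge3$, a nonzero polynomial in $p_1,p_2$ is not
divisible by $p^2$. Thus both modules are torsion-free over $O$. Each embeds
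into its tensor product with the field $\CC(x,y)$, which is flat over $O$.
Denote the two quotients by $Q_A$ and $Q_B$. The long exact sequences give
\be
\Tor_1^O(\bar A,\bar B)\cong\Tor_2^O(Q_A,\bar B)\cong\Tor_3^O(Q_A,Q_B)=0\,,
\ee
because $O$ has global dimension two. The group on the left is the middle
homology of the Koszul complex of $q_1,q_2$ on $Y$. So $q_1c_2=q_2c_1$ implies
$c_1=q_1v$ and $c_2=q_2v$ for some $v$. Then $q_1(c_a-q_av)=0$ for every $a$,
and (i) gives $c_a=q_av$ as well as uniqueness.

\medskip\noindent
(iii) {\it Let $z\in Y[1/q^2]$. If all monomials of some degree $n$ in the
$q_a$ map $z$ into $Y$, then $z\in Y$.}

Here $Y\subset Y[1/q^2]$ by (i). For $n=1$, apply (ii) to $c_a=q_az$. This
gives $q_a(z-v)=0$, so $z=v$. The general case follows by induction on $n$.

\section{Complex of Currents}\label{complex}

For a module $V$ put
\be
T^n(V)=(\Lambda^n\otimes V)^{\lo}\,,\qquad \delta=h^a\wedge P_a\,,
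\ee
where $\Lambda^n$ is spanned by products of $n$ vielbeins and the superscript
denotes Lorentz invariants. This is the complex of relative Lie algebra
cohomology, and we write $H^n(V)$ for $H^n(\g,\lo;V)$. Taking Lorentz
invariants is exact, so short exact sequences of modules give long exact
sequences in cohomology.

Consider Lorentz covariant $F$-valued forms, linear in each of the fields
$C_1,\dots,C_r$. Forms involving a field more than once are included by
polarization. The local $n$-forms are the elements of
$T^n(N_1\otimes\dots\otimes N_r\otimes F)$, and on shell $D$ acts on them as
$\delta$. We denote their cohomology by $H^n_\loc(F)$.

A pseudolocal form is an arbitrary formal sum of local ones, with finitely
many terms for each choice of Lorentz types of the components of
$C_1,\dots,C_r$. This is the class used in \cite{PV1}. Equivalently, it is a
Lorentz covariant linear map
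\be
\omega:\ X\to\Lambda^n\otimes F\,,\qquad X=M_1\otimes\dots\otimes M_r\,.
\ee
By (\ref{DC}) and $D^Lh^a=0$, the on-shell differential is
$D\omega=h^a\wedge(P_a\,\omega-\omega\,P_a)$. We denote its cohomology by
$H^n_\pl(X;F)$.

Pair $\omega$ with an element of $T^{d-n}(X\otimes F^*)$ by contracting $X$
and $F$ and taking the coefficient of the volume form. Since $X$ is a direct
sum of finite-dimensional Lorentz modules, this identifies the pseudolocal
$n$-forms with {\it all} linear functionals on $T^{d-n}(X\otimes F^*)$. Up to
sign, $D$ is the transpose of $\delta$. Passing to the dual vector space is
exact, and we obtain the Poincar\'e duality (cf.\ \cite{BW})
\be\label{dual}
H^n_\pl(X;F)\cong H^{d-n}(X\otimes F^*)^*\,.
\ee
It is compatible with restriction to submodules of $X$. A question about
infinite series in degree $d-1$ has thus become a question about finite sums
in degree one.

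We claim that for any two regular modules $A$ and $B$,
\be\label{van}
H^0(A\otimes B)=H^1(A\otimes B)=0\,.
\ee
A given cochain involves finitely many vectors, so we may assume that $A$ and
$B$ are finitely generated and use sect.~\ref{symb}. The leading symbol of a
closed 0-cochain is annihilated by all $q_a$, and vanishes by (i). The leading
symbol $c_a$ of a closed 1-cochain obeys $q_ac_b=q_bc_a$, so $c_a=q_av$ by
(ii). Being unique, $v$ is homogeneous and Lorentz invariant. Lift it to a
Lorentz invariant $\tilde v\in A\otimes B$. Subtracting $\delta\tilde v$
lowers the degree of the cochain. The filtration is bounded below, so after
finitely many steps nothing is left. This proves (\ref{van}).

Suppose that $M_1$ and $M_2$ are regular. Then so is
$M_2\otimes\dots\otimes M_r\otimes F^*$, and (\ref{dual}) and (\ref{van}) give
\be\label{A}
H^{d-1}_\pl(X;F)=H^d_\pl(X;F)=0\,.
\ee
This proves (A). It also shows that every $d$-form of this type is an on-shell
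total derivative of a pseudolocal form.

Now let $\gl\ne0$, $X=M_1\otimes M_2$, and allow finite solutions
$E_i\subset M_i$. Put $X_0=E_1\otimes M_2+M_1\otimes E_2$. The quotient
$X/X_0=(M_1/E_1)\otimes(M_2/E_2)$ is a product of regular modules. By
(\ref{van}) and the long exact sequence,
$H^1(X_0\otimes F^*)\cong H^1(X\otimes F^*)$. Consider next
\be\label{MV}
0\to E_1\otimes E_2\to(E_1\otimes M_2)\oplus(M_1\otimes E_2)\to X_0\to0\,.
\ee
The algebra $\g$ is semisimple, so $E_1\otimes E_2\otimes F^*$ is a direct sum
of finite-dimensional irreducible modules. A nontrivial one has no relative
cohomology (Wigner's lemma, \cite[Ch.~I]{BW}). The trivial one has none in
degrees 1 and 2, since $\Lambda^1$ and $\Lambda^2$ contain no Lorentz
invariants for $d\ge3$. Thus the second map in (\ref{MV}), tensored with
$F^*$, induces an isomorphism on $H^1$. By (\ref{dual}), restriction of the
arguments gives an isomorphism
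\be\label{B}
H^{d-1}_\pl(M_1\otimes M_2;F)\cong
H^{d-1}_\pl(E_1\otimes M_2;F)\oplus H^{d-1}_\pl(M_1\otimes E_2;F)\,.
\ee
This proves (B). When the $E_i$ are finite-dimensional, Lorentz covariance
leaves only finitely many terms in each form on the right hand side. The
criterion then involves only local forms linear in a single field.

We turn to the field equations. Let $V_0,V_1,V_2$ be finite-dimensional
Lorentz modules, and let $\cG:V_0\to V_1$ and $\cR:V_1\to V_2$ be covariant
linear differential operators with $\cR\cG=0$. Assume that their principal
symbols, for complex $q$, satisfy
\be\label{hyp}
\cR(q)\hbox{ is onto for }q\neq0\,,\qquad
{\rm im}\,\cG(q)=\ker\cR(q)\hbox{ for }q^2\ne0\,.
\ee
We show that {\it if $M_1$ and $M_2$ are regular, every pseudolocal source $J$
with $\cR J=0$ has the form $\cG\Psi$ with $\Psi$ pseudolocal.} The argument
follows the idea of the Buchsbaum--Eisenbud exactness criterion \cite{BE}.

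A pseudolocal field of type $V_i$ is a linear functional on
$(X\otimes V_i^*)^\lo$, and $\nabla_a$ acts as the transpose of $-P_a$. It
therefore suffices to prove that
\be\label{seq}
(X\otimes V_2^*)^\lo\xrightarrow{\ \cR^T\ }(X\otimes V_1^*)^\lo
\xrightarrow{\ \cG^T\ }(X\otimes V_0^*)^\lo
\ee
is exact in the middle. Let $\cG^Tt=0$. As before we may replace $X$ by a
product $A\otimes B$ of finitely generated regular modules. The leading symbol
$\bar t\in Y\otimes V_1^*$ obeys $\cG(q)^T\bar t=0$.

On the affine variety $q^2\ne0$ the transposed symbols form an exact sequence
of vector bundles, with maps of constant rank. Such a sequence splits, so it
stays exact after tensoring with $Y[1/q^2]$. Hence $\bar t=\cR(q)^Tz$ for a
unique $z\in Y[1/q^2]\otimes V_2^*$. By Cramer's rule, every maximal minor of
$\cR(q)$ maps $z$ into $Y\otimes V_2^*$. By (\ref{hyp}) these minors have no
common zero other than $q=0$, so their ideal contains all monomials of some
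degree. Property (iii) gives $z\in Y\otimes V_2^*$. Being unique, $z$ is
homogeneous and Lorentz invariant. Lift it to an invariant $\tilde z$. With
the appropriate sign, $t\pm\cR^T\tilde z$ has lower degree than $t$ and is
still annihilated by $\cG^T$. Induction on the degree proves that (\ref{seq})
is exact.

It remains to check (\ref{hyp}). For the Klein--Gordon and Dirac operators of
any mass one takes $V_2=0$, and the condition is clear. For spin $s\ge1$, let
$\cG$ be the Euler--Lagrange operator of the Fronsdal action \cite{Fr} on
double traceless tensors $\Phi(y)=\Phi_{a(s)}(y^a)^s$, and let $\cR$ be the
traceless part of the divergence. Then $\cR(q)^T$ is the gauge transformation
$\xi(y)\mapsto(q\cdot y)\,\xi(y)$ on traceless $\xi$, which is injective for
$q\neq0$. The equation $\cG(q)\Phi=0$ is equivalent to
\be
q^2\Phi=(q\cdot y)\Big(q\cdot\partial_y-\tfrac12(q\cdot y)\,\partial_y^2\Big)\Phi\,.
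\ee
The de Donder tensor multiplying $q\cdot y$ on the right is traceless. Hence
for $q^2\ne0$ the kernel of $\cG(q)$ consists exactly of the pure gauge
fields. Since $\cG(q)$ is symmetric, its image is $\ker\cR(q)$. This proves
(C).

\section{Currents of Scalar Fields}\label{scalar}

Let $\phi$ and $\phi'$ have the same mass. Define
\be
\begin{aligned}
j_k^a&=C^{ac(k)}C'_{c(k)}-C_{c(k)}C'^{\,ac(k)}\,,\\
w_k^{ab}&=C^{ac(k)}C'^{\,b}{}_{c(k)}-C^{bc(k)}C'^{\,a}{}_{c(k)}\,.
\end{aligned}
\ee
The electric current is $j^a(\phi,\phi')=j^a_0$. Contracting (\ref{chain})
with a traceless tensor gives
\be
(\nabla_bC^{ac(k)})\,C'^{\,b}{}_{c(k)}
=C^{ac(k+1)}C'_{c(k+1)}+\sigma_k\,C_{c(k)}C'^{\,ac(k)}\,,
\ee
where
\[
\sigma_k=\frac{\gamma_{k+1}}{k+1}\Big(1-\frac{2k}{2k+d-2}\Big)
=\frac{(d-2)(\mu-\mu_k)}{(2k+d)(2k+d-2)}\,.
\]
Two of the four terms in $\nabla_bw_k^{ab}$ are of this type and add up to
$j_{k+1}^a-\sigma_kj_k^a$. By (\ref{div}) the other two add up to
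$\rho_kj_k^a$. Thus
\be\label{rec}
\nabla_bw_k^{ab}=j_{k+1}^a+\kappa_k\,j_k^a\,,\qquad
\kappa_k=\rho_k-\sigma_k=\frac{k+d-1}{2k+d}\,(\mu-\mu_k)\,.
\ee
For a regular mass all $\kappa_k$ are nonzero, and the sum telescopes:
\be\label{U}
j^a=\nabla_bU^{ab}\,,\qquad
U^{ab}(\phi,\phi')=\sum_{k=0}^\infty
\frac{(-1)^k\,w_k^{ab}}{\kappa_0\kappa_1\cdots\kappa_k}\,.
\ee
For $\gl\ne0$ and $\mu=\gl^2\Delta(\Delta-d+1)$ this reads, in terms of
Pochhammer symbols,
\be\label{UD}
U^{ab}=-\sum_{k=1}^\infty\Big(\frac{2}{\gl^2}\Big)^{k}
\frac{(d/2)_{k}}{(d-1)_{k}\,(\Delta)_{k}\,(d-1-\Delta)_{k}}\;w_{k-1}^{ab}\,.
\ee

We now assume $\gl\neq0$ and pass to higher spins. For $d=3$ and $s\ge2$, let
$F_s$ denote either of its two irreducible chiral halves. The module $F_s$ is
self-dual, and its covariantly constant sections are traceless Killing tensors
$K^{a(s-1)}$. They are spanned by the powers $\xi^{s-1}$ of the Killing
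vectors associated with totally null two-planes of the ambient space. In
ambient coordinates $x$ such a vector is $\xi=u\,(v\cdot x)-v\,(u\cdot x)$
with $u^2=v^2=u\cdot v=0$, so it is null and obeys $\xi\cdot\nabla\xi=0$.
The operator
\be
\hat K\phi=K^{a(s-1)}C_{a(s-1)}
\ee
therefore equals $(\xi\cdot\nabla)^{s-1}\phi$ for $K=\xi^{s-1}$. Hence it maps
solutions to solutions for every $K$. We define the $F_s$-valued current
$J^{(s)}$ by
\be\label{Js}
\langle K,J^{(s)}(\phi,\phi')\rangle=*\,j(\phi,\hat K\phi')\,.
\ee
For a regular mass, its potential is $*\,U(\phi,\hat K\phi')$ up to an overall
sign. This is pseudolocal, since only finitely many terms contain a given
component of $\phi$. So (\ref{U}) solves (\ref{JDU}) explicitly for all spins.

The following observation detects nontrivial currents. {\it If $\epsilon$ is a
nonzero analytic solution, then $*j(\phi,\epsilon)$ is not the differential of
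a form that is linear and local in $\phi$,} even if the coefficients may
depend on the point. Indeed, the Cauchy data of $\epsilon$ on a small analytic
spacelike disc do not vanish identically. We can thus choose $\phi$, with
Cauchy data supported inside the disc, so that the flux of $j$ is nonzero. All
derivatives of $\phi$ vanish near the rim, so the flux of a locally exact form
would be zero. Taking $\epsilon=\hat K\phi'\ne0$ shows that $J^{(s)}$ is
nontrivial in the local class for every mass.

There are no other local currents with values in $F_s$. The computation is an
algebraic form of the known description of conservation laws \cite{BBH}. Let
$I=U(\g)/U(\g)\lo$ be the module of off-shell derivatives of a scalar. Its
graded space is $S$, and
\be
0\to I\xrightarrow{\ \Omega-\mu\ }I\to N\to0
\ee
is exact. For any module $Z$, filter $T^n(I\otimes Z)$ by the order in $I$.
The leading part of $\delta$ is the Koszul differential of $S$, so
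$H^n(I\otimes Z)=0$ for $n<d$. The top cohomology is the space of
$\g$-coinvariants of $I\otimes Z$. This space is $Z^\lo$, and $\Omega$ induces
$P^aP_a$ on it. The long exact sequence gives $H^n(N\otimes Z)=0$ for
$n\le d-2$, and
\be\label{kc}
H^{d-1}(N\otimes Z)=\ker(P^aP_a-\mu)\,,\qquad
H^{d}(N\otimes Z)={\rm coker}\,(P^aP_a-\mu)\,,
\ee
with both operators acting on $Z^\lo$.

Take $Z=N'\otimes F_s$, where $\phi'$ may now have a different mass $\mu'$.
The Lorentz content of $F_s$ includes exactly one symmetric traceless tensor,
of rank $s-1$. So $Z^\lo$ is spanned by $\hat K\phi'$, on which
$P^aP_a=\Box$ acts as $\mu'$. Hence $H^{d-1}_\loc(F_s)$ and $H^d_\loc(F_s)$
are one-dimensional for $\mu=\mu'$ and vanish otherwise. Every local spin $s$
current is thus a multiple of (\ref{Js}) plus an improvement. In particular,
for $\mu=\mu'$ the exchange of arguments is an involution of a
one-dimensional space, so
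\be\label{exch}
J^{(s)}(\phi,\phi')=\pm J^{(s)}(\phi',\phi)+D(\hbox{local form})\,.
\ee

For regular masses $M\cong N$ and $M'\cong N'$, and (\ref{dual}) determines
the whole pseudolocal cohomology:
\be\label{full}
H^n_\pl(M\otimes M';F)\cong H^{d-n}_\loc(F^*)^*\,.
\ee
It vanishes for all $n\ge2$ and all $F$. For $F=F_s$ and equal masses, $H^0_\pl$
and $H^1_\pl$ are one-dimensional. Thus the potential is unique up to an exact
form when $d\ge4$. When $d=3$ the potential is a 1-form and has one free
parameter. This explains the ambiguity observed in \cite{PV1}: it is the class
dual to the current itself.\footnote{For the $AdS_3$ complex containing
scalars and spinors together, \cite{PV2} quotes $\dim H^1=2s+1$. Duality
suggests instead one class for each nontrivial local current, of which
\cite{PV1} finds two. For $s=1$ the formulae of \cite{PV1} do give two
classes, since in the remaining sector $n=\bar n=0$ every $V_1$ has the form
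$(1+\tau^2)E_0$ modulo polynomials. We have not located the origin of the
larger count, and nothing here depends on it.}

Consider now an exceptional mass $\mu=\mu'=\mu_\ell$, where (\ref{U}) has a
pole. There are two cases.

Let $s\le\ell+1$. By (\ref{Escal}) there are $\epsilon\in E$ and $K$ with
$\hat K\epsilon\ne0$. Suppose that $J^{(s)}=DU$ with $U$ pseudolocal, and set
$\phi'=\epsilon$. Only the components of $\epsilon$ of rank at most $\ell$ are
nonzero, so only finitely many terms of $U$ survive. Then
$*j(\phi,\hat K\epsilon)$ is the differential of a local form linear in
$\phi$, which we have shown to be impossible. Hence $J^{(s)}$ is not exact.

Let $s\ge\ell+2$. Then $\hat K\epsilon=0$ for all $\epsilon\in E$ by
(\ref{Escal}), so $J^{(s)}(\phi,\epsilon)=0$. By (\ref{exch}),
$J^{(s)}(\epsilon,\phi')$ is exact. Both restrictions in (\ref{B}) are
trivial, and therefore $J^{(s)}$ is exact. This completes the proof of (D).

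For example, the electric current is not exact for $\Delta=d-1,d,\dots$, and
the stress tensor is not exact for $\Delta=d,d+1,\dots$ It follows that
regularity cannot be dropped from (C) either. A pseudolocal solution of the
Maxwell equations with source $j$ would have a field strength solving
(\ref{JDU}).

Finally, let $\gl\to0$. At fixed $\Delta$ the coefficients in (\ref{UD})
diverge. For $\gl=\mu=0$ every harmonic polynomial is a finite solution. Any
symmetry operator that is nonzero on shell acts nontrivially on one of them.
The argument of the first case above then shows that its Noether current is
not exact, in agreement with the conclusion of \cite{PV1} for massless fields.
At fixed $\mu\ne0$, however, $\kappa_k\to\mu(k+d-1)/(2k+d)$, and (\ref{U}) has
a finite limit, a series in inverse powers of $\mu$. The massive scalar in
Minkowski space is regular, and (A) and (C) apply to it.

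\section*{Conclusion}

Bilinear currents in $AdS_d$, $d\ge3$, are pseudolocally exact precisely when
their restrictions to finite solutions are exact. For regular matter of any
spin this condition is empty, and the currents can also be removed from the
Fronsdal equations. For scalars the potentials are given by (\ref{U}) and
(\ref{Js}), and at $\Delta=d-1+\ell$ exactly the spins $s\le\ell+1$ remain
nontrivial. The cosmological constant acts by eliminating the polynomial
solutions of the flat massless equations. A mass term does the same, so
exactness by itself does not signal holography.

All series here are formal, as in \cite{PV1}. We make no claim that they
converge or that the corresponding redefinitions preserve physical amplitudes.
Selecting those that do requires further conditions, such as those of
\cite{ST}. Currents that contain gauge potentials in addition to 0-forms are
not covered by our analysis.

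\end{document}
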